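\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ree}{Re}
\newcommand{\Stab}{\operatorname{Stab}_{\mathrm c}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Circ}{\mathbb S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

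\title[Continuous Bridgeland Stability and Flat Disks]
{Continuous Bridgeland Stability Conditions of Type $\mathbb A$ and Flat Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We introduce stability conditions in the sense of Bridgeland for the derived category of the continuous quiver of type $\mathbb A$. Each object carries a measure on the line of phases, and this measure need not be atomic. We show that, up to even shifts, these stability conditions are in bijection with flat disks: closed disks with parametrized boundary whose metric comes from an immersion of the interior in the plane. The boundary need not be rectifiable. We also show that these stability conditions are exactly the limits of Bridgeland stability conditions of type $\mathbb A_n$, that each is determined up to shift by two measured laminations of the hyperbolic plane, and that they form a complex Banach manifold.
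\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{History}
King defined stability conditions for modules over a finite-dimensional algebra \cite{K94}. Bridgeland defined them for triangulated categories and proved that the locally finite ones form a manifold \cite{Bri07}. For categories coming from marked surfaces, Bridgeland and Smith \cite{BS15} and Haiden, Katzarkov, and Kontsevich \cite{HKK17} identified components of this manifold with spaces of flat surfaces. Takeda showed that the Fukaya category of a fully stopped surface has no other components \cite{Tak}. These classifications concern Grothendieck groups of finite rank and use Bridgeland's deformation theorem.

Igusa and Todorov introduced the continuous derived and cluster categories of type $\mathbb A$ \cite{IT15}, and with Rock they introduced continuous quivers of type $\mathbb A$ \cite{IRT23}. Igusa and Rock then defined King stability for these quivers and related it to measured laminations of the hyperbolic plane \cite{IR23}. They ended by asking what happens for other kinds of stability conditions. We answer this question for Bridgeland stability.

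We use several ideas from elsewhere. Halpern-Leistner and Robotis encode a Bridgeland stability condition by its finitely supported mass measures \cite{HLR26}, and mass measures of metrized objects appear in \cite{HKKP26}. Our main axiom is a form of Shatz's inequality for Harder--Narasimhan polygons \cite{Sha77}. It is close to the triangle inequality for mass \cite{Ike21,HLR26} and to the axioms of a rank function \cite{CL21}. Defining a measure on geodesics by its values on boxes is standard for geodesic currents \cite{Bon88,BIPP}. Duchin, Leininger, and Rafi write a flat metric as the average of its directional foliations \cite{DLR10}, and Guirardel's core places a flat surface in a product of trees \cite{Gui05}.

\subsection*{Contributions and Organization}
Let $\cD$ be the bounded derived category of representable modules over the straight continuous quiver of type $\mathbb A$. Up to shift, its indecomposables $M(x,y)$ are the chords of the circle $\Circ=\RR/\ZZ$. A central charge is a map $\Circ\to\CC$ modulo constants.

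Bridgeland's theory does not apply to $\cD$ as it stands. The round circle is the central charge of a stability condition, but this stability condition is not locally finite, and arbitrarily small deformations of it need Harder--Narasimhan filtrations with a continuum of steps (Remark~\ref{rmk:round}).

In Section~\ref{sec:finite} we recall the finite case. In Section~\ref{sec:def} we define a \emph{measured stability condition} on any triangulated category. It assigns to each object $E$ a finite measure $\mu_E$ on the line of phases, and every Bridgeland stability condition is an example. We write $\Stab(\cD)$ for the set of measured stability conditions on $\cD$ for which the mass of $M(x,y)$ is continuous in $x$ and $y$.

A \emph{flat disk} is a closed disk $\Sigma$ with boundary $\Circ$, together with a continuous map $F:\Sigma\to\CC$ that immerses the interior, such that the induced path metric extends to a metric defining the topology of $\Sigma$ (Definition~\ref{def:disk}). Sections~\ref{sec:trees}--\ref{sec:corr} prove our main theorem.

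\begin{introthm}[Theorem~\ref{thm:main}]\label{thm:A}
There is a bijection between $\Stab(\cD)$ modulo even shifts and isomorphism classes of flat disks. If $\sigma$ corresponds to $(\Sigma,F)$, then the following hold.
\begin{itemize}
\item The central charge of $M(x,y)$ is $F(y)-F(x)$.
\item The mass of $M(x,y)$ is the distance from $x$ to $y$ in $\Sigma$.
\item Up to shift, the stable objects are the maximal straight segments in the interior of $\Sigma$.
\end{itemize}
\end{introthm}

The form $(dF)^2$ is a holomorphic quadratic differential without zeros on the interior of $\Sigma$. So Theorem~\ref{thm:A} is a correspondence between stability conditions and quadratic differentials for a Grothendieck group of uncountable rank. For example, every positively parametrized quasicircle, such as the Koch snowflake, is a central charge. The main work is to construct the interior of the disk, which is not visible in $\cD$, from the axioms.

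The definition is also forced by the finite case.

\begin{introthm}[Corollary~\ref{cor:limits}]
The elements of $\Stab(\cD)$ are exactly the limits of Bridgeland stability conditions on subcategories $\cD^b(\mathbb A_n)\subset\cD$ in which no nonzero object becomes massless.
\end{introthm}

The link with King stability is given by measured laminations, which are also the main tool in the proof of Theorem~\ref{thm:A}.

\begin{introthm}[Theorems~\ref{thm:lamination} and \ref{thm:king}]
Let $\sigma\in\Stab(\cD)$.
\begin{itemize}
\item For each $\theta$, the semistable indecomposables of phase $\theta$ carry a canonical measured lamination $\Lambda_\theta$ of the hyperbolic plane.
\item The pair $(\Lambda_0,\Lambda_{1/2})$ determines $\sigma$ up to shift.
\end{itemize}
Every King stability condition of \cite{IR23} whose red function is continuous and vanishes only at the two ends arises as $\Lambda_0$ for some $\sigma$.
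\end{introthm}

In Section~\ref{sec:deform} we extend Bridgeland's metric and prove a deformation theorem without local finiteness.

\begin{introthm}[Theorem~\ref{thm:manifold}]
The space $\Stab(\cD)$ is a complex Banach manifold. Near $\sigma$, the central charge is a chart with values in the space of maps $\Circ\to\CC$ that are Lipschitz for the mass metric of $\sigma$, modulo constants.
\end{introthm}

\section{The Finite Case}\label{sec:finite}

\subsection{Chords}
Fix a field $\Bbbk$. Let $Q$ be the continuous quiver $(\RR,\le)$ and let $\cD$ be the bounded derived category of its representable modules \cite{IR23}. We rescale $[-\infty,\infty)$ to $[0,1)$. For $0\le x<y<1$, let $M(x,y)$ be the module with support $(x,y]$. The rule $M(x,y)[1]=M(y,x+1)$ extends this notation to the strip
\[\Omega=\{(x,y)\in\RR^2\mid x<y<x+1\}.\]
We set $M(x,x)=M(x,x+1)=0$. The \textbf{chord} of $M(x,y)$ is the subset $\{x,y\}$ of $\Circ=\RR/\ZZ$. Two chords \textbf{cross} if their endpoints are distinct and alternate. We use the same letter for a real number and its image in $\Circ$.

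Every object of $\cD$ is a finite direct sum of objects $M(x,y)$. For $X\subset\Circ$, let $\cD_X$ consist of the sums whose chords lie in $X$. If $|X|=n+1$, then $\cD_X$ is a triangulated subcategory equivalent to $\cD^b(\mathbb A_n)$. It depends only on the cyclic order of $X$. Thus we may move the finitely many endpoints that occur in an exact triangle, preserving their order, and obtain another exact triangle.

We need two standard computations in $\cD^b(\mathbb A_n)$. Hom spaces between indecomposables have dimension at most one, and
\begin{equation}\label{eq:hom}
\Hom(M(x,y),M(x',y'))\ne0\iff x\le x'<y\le y'<x+1.
\end{equation}
For $x\le x'\le y\le y'\le x+1$ there is an exact triangle
\begin{equation}\label{eq:box}
M(x,y)\to M(x,y')\oplus M(x',y)\to M(x',y').
\end{equation}
The Grothendieck group $K_0(\cD_X)$ is the group of degree zero elements of $\ZZ[X]$, and the class of $M(x,y)$ is $[y]-[x]$.

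\begin{lemma}\label{lem:path}
Given a finite filtration of $M(a,b)\neq0$, the chords of the indecomposable summands of its factors contain a simple path from $a$ to $b$.
\end{lemma}
\begin{proof}
The classes of these summands add up to $[b]-[a]$. So $a$ and $b$ lie in the same component of the graph formed by the chords.
\end{proof}

\subsection{Mass measures}
By a \textbf{Bridgeland stability condition} we mean a pair $(Z,\cP)$ as in \cite[Definition~1.1]{Bri07}. Harder--Narasimhan filtrations are finite, but we do not assume local finiteness. If $E$ has Harder--Narasimhan factors $E_j$ of phases $\phi_j$, its \textbf{mass measure} $\mu_E$ has an atom of size $|Z(E_j)|$ at each $\phi_j$.

The following notation makes sense for any family of finite positive measures $\mu_E$ on $\RR$. Let $w(s)$ be $0$ for $s\le0$, $\sin^2(\pi s/2)$ for $0\le s\le1$, and $1$ for $s\ge1$. Define
\begin{align*}
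m(E)&=\mu_E(\RR), & Z(E)&=\int e^{i\pi\phi}\,d\mu_E(\phi),\\
\chi_\theta(E)&=\int_\theta^\infty\sin\pi(\phi-\theta)\,d\mu_E(\phi), &
r_\theta(E)&=\int_\theta^{\theta+1}\sin\pi(\phi-\theta)\,d\mu_E(\phi),\\
m^+_\theta(E)&=\int w(\phi-\theta)\,d\mu_E(\phi), &
m^-_\theta(E)&=\int w(\theta-\phi)\,d\mu_E(\phi).
\end{align*}
We call $m(E)$ the \textbf{mass}. The numbers $m^\pm_\theta(E)$ are smoothed versions of the mass above and below $\theta$. Direct computation gives
\begin{equation}\label{eq:identities}
r_\theta=\chi_\theta+\chi_{\theta+1},\quad
m=\frac\pi2\int_\RR r_t\,dt,\quad
m^+_\theta=\frac\pi2\int_\theta^\infty r_t\,dt,\quad
m^-_\theta=\frac\pi2\int_{-\infty}^{\theta-1}r_t\,dt.
\end{equation}
The measure is recovered from the identity of distributions
\begin{equation}\label{eq:ode}
(\partial_\theta^2+\pi^2)\chi_\theta(E)=\pi\mu_E.
\end{equation}
For $\zeta\in\CC$ we write $\eta_\theta(\zeta)=\Imm(e^{-i\pi\theta}\zeta)$. A function $u$ on objects is \textbf{subadditive} if $u(E)\le u(A)+u(B)$ for every exact triangle $A\to E\to B$.

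\begin{lemma}\label{lem:shatz}
For a Bridgeland stability condition, every $\chi_\theta$ is subadditive.
\end{lemma}
\begin{proof}
Take cohomology with respect to the heart $\cP((\theta,\theta+1])$. The function $\eta_\theta Z$ is additive and nonnegative on the heart, and $\chi_\theta(E)=\sum_{k\ge0}(-1)^k\eta_\theta Z(H^{-k}E)$. By the long exact sequence, $\chi_\theta(A)+\chi_\theta(B)-\chi_\theta(E)$ is the value of $\eta_\theta Z$ on the cokernel of $H^0E\to H^0B$.
\end{proof}

\subsection{Polygons}
Let $U$ be an oriented surface and $F:U\to\CC$ an orientation preserving local homeomorphism. Give $U$ the pulled back Euclidean structure. A \textbf{polygon} in $U$ is a closed disk $P$ bounded by finitely many straight segments. Its path metric $d_P$ is CAT(0) \cite[II.5]{BH99}. In particular, geodesics in $P$ are unique and straight segments are geodesics.

\begin{proposition}[from \cite{HKK17}]\label{prop:polygon}
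Identify $\partial P$ with $\Circ$, preserving orientation, and let $X\subset\partial P$ be a finite set containing the vertices. There is a Bridgeland stability condition on $\cD_X$ with $Z(M(x,y))=F(y)-F(x)$ in which $M(x,y)$ is stable exactly when $x$ and $y$ are joined by a straight segment in $P$ containing no other point of $X$. It satisfies $m(M(x,y))=d_P(x,y)$.
\end{proposition}
\begin{proof}
Attach a half-plane along each component of $\partial P\setminus X$, and a sector of infinite angle along each free ray. The result is a flat surface with cone points of infinite angle at $X$, and $P$ is convex in it. Its Fukaya category is $\cD_X$. By \cite[Section~5]{HKK17}, it defines a stability condition whose stable objects are the graded saddle connections and whose central charge is given by the periods.

Subadditivity along the geodesic gives $m(M(x,y))\le d_P(x,y)$. Lemma~\ref{lem:path}, applied to a filtration with stable factors, gives the reverse inequality.
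\end{proof}

\section{Continuous Bridgeland stability conditions}\label{sec:def}

\subsection{Measured stability conditions}
The \textbf{error at $\theta$} of an exact triangle $A\to E\to B$ is $m^-_\theta(A)+m^+_\theta(B)$. It vanishes exactly when $\mu_A$ is supported in $[\theta,\infty)$ and $\mu_B$ is supported in $(-\infty,\theta]$.

\begin{definition}\label{def:measured}
A \textbf{measured stability condition} on a triangulated category assigns a finite positive Borel measure $\mu_E$ on $\RR$ to each isomorphism class of objects, subject to the following.
\begin{enumerate}
\item[(S1)] We have $\mu_{E\oplus E'}=\mu_E+\mu_{E'}$, the measure $\mu_{E[1]}$ is $\mu_E$ translated by $1$, and $\mu_E\ne0$ if $E\ne0$.
\item[(S2)] Every $\chi_\theta$ is subadditive.
\item[(S3)] If $\inf\supp\mu_E>\sup\supp\mu_{E'}$, then $\Hom(E,E')=0$.
\item[(S4)] For all $E$ and $\theta$, there are exact triangles $A\to E\to B$ with arbitrarily small error at $\theta$.
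\end{enumerate}
A nonzero object $E$ is \textbf{semistable of phase $\phi$} if $\supp\mu_E=\{\phi\}$. It is \textbf{stable} if $m(E)<m(A)+m(B)$ for every exact triangle $A\to E\to B$ with $A,B\ne0$.
\end{definition}

By Lemma~\ref{lem:shatz}, every Bridgeland stability condition is a measured stability condition. The shift acts on measured stability conditions by translating all measures.

\begin{lemma}\label{lem:defect}
The functions $r_\theta$, $m$, and $m^\pm_\theta$ are subadditive, and $Z$ is additive. For an exact triangle $A\to E\to B$, the \textbf{defect} $\delta_t=\chi_t(A)+\chi_t(B)-\chi_t(E)$ satisfies
\begin{equation}\label{eq:defect}
0\le\delta_t\le\min\{r_{t-1}(A),\,r_t(B)\}.
\end{equation}
\end{lemma}
\begin{proof}
Subadditivity follows from \eqref{eq:identities}. We have $\chi_t(A[1])=r_{t-1}(A)-\chi_t(A)$ and $\chi_t(B[-1])=r_t(B)-\chi_t(B)$. So \eqref{eq:defect} is (S2) for the triangle and its two neighboring rotations. As $t\to-\infty$, both $\delta_t$ and $\delta_t-\eta_t(Z(A)+Z(B)-Z(E))$ tend to zero. Thus $Z$ is additive.
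\end{proof}

Weak convergence of measures always means convergence against bounded continuous functions. The estimate in the next proof is analogous to \cite[Theorem~D]{HLR26}.

\begin{lemma}\label{lem:trunc}
Let $A_j\to E_j\to B_j$ be exact triangles whose errors at $\theta$ tend to zero. Suppose $\mu_{E_j}\to\mu$ weakly. Then $\mu_{A_j}+\mu_{B_j}\to\mu$ weakly. Every limit point of $\mu_{A_j}$ is supported in $[\theta,\infty)$, and every limit point of $\mu_{B_j}$ is supported in $(-\infty,\theta]$. In particular, $r_{\theta-1}(A_j)\to0$ and $r_\theta(B_j)\to0$.
\end{lemma}
\begin{proof}
In \eqref{eq:defect}, use the bound $r_{t-1}(A_j)$ for $t\le\theta$ and the bound $r_t(B_j)$ for $t\ge\theta$. This gives
\[m(A_j)+m(B_j)-m(E_j)=\pi\int_\RR\delta_t\,dt\le2\bigl(m^-_\theta(A_j)+m^+_\theta(B_j)\bigr).\]
So the defects tend to zero in $L^1$. By \eqref{eq:ode}, $\mu_{A_j}+\mu_{B_j}\to\mu$ as distributions. The total masses also converge, so the convergence is weak and both sequences are tight. The remaining claims follow because the errors tend to zero.
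\end{proof}

\subsection{Distances and contacts}
Let $\sigma$ be a measured stability condition on $\cD_X$. For $x,y\in X$ put
\[d(x,y)=m(M(x,y)),\qquad
d_\theta(x,y)=\sum_{k\in\ZZ}r_{\theta+k}(M(x,y))=\int|\sin\pi(\phi-\theta)|\,d\mu_{M(x,y)}(\phi).\]
By \eqref{eq:box}, $d$ is a metric and each $d_\theta$, $\theta\in\RR/\ZZ$, is a pseudometric. Choose $f:X\to\CC$ with $Z(M(x,y))=f(y)-f(x)$. Then
\begin{equation}\label{eq:average}
d=\frac\pi2\int_0^1d_\theta\,d\theta,\qquad|\eta_\theta(f(y)-f(x))|\le d_\theta(x,y)\le d(x,y).
\end{equation}
Apply subadditivity to \eqref{eq:box} and use cyclic symmetry. For $a\le b\le c\le e\le a+1$ we obtain
\begin{equation}\label{eq:quad}
d_\theta(a,c)+d_\theta(b,e)\ge\max\{d_\theta(a,b)+d_\theta(c,e),\ d_\theta(a,e)+d_\theta(b,c)\}.
\end{equation}
The same inequality holds for $d$.

\begin{definition}
The set of \textbf{contacts} of $a$ and $b$ is
\[G(a,b)=\{p\in X\mid d(a,p)+d(p,b)=d(a,b)\}.\]
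\end{definition}

These will be the points where the geodesic from $a$ to $b$ touches the boundary.

\begin{lemma}\label{lem:contacts}{~}
\begin{enumerate}
\item If $p\in G(a,b)$, then $d_\theta(a,p)+d_\theta(p,b)=d_\theta(a,b)$ for all $\theta$.
\item If $p\in G(a,b)$ and $a\le a'\le p\le b'\le b\le a+1$, then $p\in G(a',b')$.
\item Suppose the masses of the factors of a filtration of $M(a,b)$ add up to $d(a,b)$. Then the summands of the factors are exactly the edges of a simple path from $a$ to $b$, and its vertices lie in $G(a,b)$.
\item The object $M(a,b)\neq0$ is stable if and only if $G(a,b)=\{a,b\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) follows from \eqref{eq:average} and continuity in $\theta$. For (2), inequality \eqref{eq:quad} gives $d(a,b')+d(p,b)\ge d(a,b)+d(p,b')$, so $p\in G(a,b')$. Now repeat at the other end. In (3), the path of Lemma~\ref{lem:path} has length at least $d(a,b)$, so it uses every summand and has length exactly $d(a,b)$. Finally, (4) follows from (3) and \eqref{eq:box}.
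\end{proof}

\begin{definition}
A measured stability condition on $\cD$ is \textbf{continuous} if $d$ is continuous on $\Circ\times\Circ$. We denote the set of these by $\Stab(\cD)$.
\end{definition}

Until the end of Section~\ref{sec:disks} we fix $\sigma\in\Stab(\cD)$. Then $d$ induces the usual topology of $\Circ$. The functions $\chi_\theta$ and $m_\theta^\pm$ are subadditive and bounded by $m$ in absolute value. So their values on $M(x,y)$ are continuous on $\overline\Omega$.

\begin{lemma}\label{lem:stable}
Stable objects are semistable.
\end{lemma}
\begin{proof}
Suppose $E=M(a,b)$ has mass $L$ and is not semistable. Choose $\theta$ and $c>0$ so that both $(-\infty,\theta)$ and $(\theta,\infty)$ have $\mu_E$-measure greater than $c$. Take triangles $A_j\to E\to B_j$ whose errors at $\theta$ tend to zero. By Lemmas~\ref{lem:path} and \ref{lem:trunc}, for large $j$ we get a path from $a$ to $b$ of length $L+o(1)$ whose edges have length at most $L-c$. Some vertex $p_j$ is at path distance at least $c/3$ from both ends. A limit point of the $p_j$ is a contact other than $a$ and $b$.
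\end{proof}

\section{Measured laminations and trees}\label{sec:trees}

For a box $R=[x,x']\times[y,y']\subset\Omega$, let $\lambda_\theta(R)$ be the defect $\delta_\theta$ of the triangle \eqref{eq:box}. This is the mixed second difference of the continuous function $\chi_\theta(M(x,y))$, and it is nonnegative. So $\lambda_\theta$ extends to a Radon measure on $\Omega$. Letting a box increase to $(y-1,x)\times(x,y)$ gives
\begin{equation}\label{eq:rbox}
r_\theta(M(x,y))=\lambda_\theta\bigl((y-1,x)\times(x,y)\bigr).
\end{equation}

\begin{proposition}\label{prop:support}
If $(u,v)\in\supp\lambda_\theta$, then $M(u,v)$ is semistable of phase $\theta$.
\end{proposition}
\begin{proof}
Suppose $M(u,v)$ is not semistable of phase $\theta$. Let $R$ be a small box around $(u,v)$ and write its triangle \eqref{eq:box} as $N\to V\to N'$. We show $\lambda_\theta(R)=0$. There are two cases.

\textbf{Case (1):} $m^-_\theta(M(u,v))>0$. By continuity, we may take $R$ so small that every object in $R$ has mass greater than $m(N')-m^-_\theta(N')$. Let $A\to N'\to B$ have small error at $\theta$. By Lemma~\ref{lem:trunc}, $m(A)\le m(N')-m^-_\theta(N')+o(1)$ as the error tends to zero. So $A$ has no summand in $R$.

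By \eqref{eq:hom}, an indecomposable with nonzero maps to both $N'$ and $N[1]$ lies in $R$. Hence the composite $A\to N'\to N[1]$ vanishes, and $A\to N'$ lifts to $V$. The octahedral axiom gives exact triangles $A\to V\to Y$ and $N\to Y\to B$. The sum of their defects equals $\lambda_\theta(R)$ plus the defect of $A\to N'\to B$. By \eqref{eq:defect},
\[\lambda_\theta(R)\le r_{\theta-1}(A)+r_\theta(B).\]
The right side tends to zero with the error.

\textbf{Case (2):} $m^+_\theta(M(u,v))>0$. Let $A\to N\to B$ have small error at $\theta$. As before, $B$ has no summand in $R$. An indecomposable receiving nonzero maps from both $N$ and $N'[-1]$ lies in $R$. So $N\to B$ extends to $V$. We get exact triangles $Y\to V\to B$ and $A\to Y\to N'$, and the same bound follows.
\end{proof}

Put $\Lambda_\theta=\sum_{k\in\ZZ}\lambda_{\theta+k}$. This measure is invariant under $(x,y)\mapsto(y,x+1)$, so it descends to the set of chords. We identify chords with geodesics of the hyperbolic plane. By a \textbf{measured lamination} we mean a Radon measure on geodesics such that no two geodesics in its support cross. Unlike \cite{IR23}, we do not require finite total measure or maximal support.

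Let $T_\theta$ be the metric space obtained from $(\Circ,d_\theta)$ by identifying points at distance zero. A point of $T_\theta$ is \textbf{exceptional} if it has more than two preimages in $\Circ$.

\begin{theorem}\label{thm:lamination}
Let $\theta\in\RR$.
\begin{enumerate}
\item The measure $\Lambda_\theta$ is a measured lamination, carried by the chords of semistable objects of phase $\theta$. The measure of the set of chords crossing $\{x,y\}$ is $d_\theta(x,y)$.
\item Equality holds in \eqref{eq:quad}, and $T_\theta$ is a compact real tree.
\item The tree $T_\theta$ has at most countably many exceptional points.
\end{enumerate}
\end{theorem}
\begin{proof}
(1). Summing \eqref{eq:rbox} gives the formula for $d_\theta(x,y)$ and shows that $\Lambda_\theta$ is locally finite. By Proposition~\ref{prop:support} and continuity, $d_\theta(u,v)=0$ for every $\{u,v\}$ in the support. So the open set of chords crossing $\{u,v\}$ has measure zero.

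(2). Let $a<b<c<e<a+1$. We have
\[d_\theta(a,c)+d_\theta(b,e)-d_\theta(a,e)-d_\theta(b,c)=2\Lambda_\theta([a,b]\times[c,e]).\]
If this is zero we are done. Otherwise $d_\theta(u,v)=0$ for some $u\in[a,b]$ and $v\in[c,e]$. Applying \eqref{eq:quad} to $a,u,b,v$ and to $u,c,v,e$ gives
\[d_\theta(a,b)\ge d_\theta(a,u)+d_\theta(b,u),\qquad d_\theta(c,e)\ge d_\theta(c,u)+d_\theta(e,u).\]
Adding these, $d_\theta(a,b)+d_\theta(c,e)\ge d_\theta(a,c)+d_\theta(b,e)$. Thus equality holds in \eqref{eq:quad}, and $T_\theta$ is $0$-hyperbolic. It is a continuous image of $\Circ$, so it is compact and connected. A connected $0$-hyperbolic space is a real tree \cite[Chapter~3]{Ev08}.

(3). If two crossing chords both have $d_\theta=0$, then \eqref{eq:quad} shows that all four endpoints have the same image in $T_\theta$. So the fibers of $\Circ\to T_\theta$ have disjoint convex hulls in the round disk. The hull of an exceptional fiber has nonempty interior.
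\end{proof}

\begin{corollary}\label{cor:chain}
If $p,q\in G(a,b)$, then $d(p,q)=|d(a,p)-d(a,q)|$.
\end{corollary}
\begin{proof}
In every $T_\theta$, both $p$ and $q$ lie on the segment $[a,b]$. So $d_\theta(p,q)=|k(\theta)|$, where $k(\theta)=d_\theta(a,p)-d_\theta(a,q)$. If $p\ne q$, then $d_\theta(p,q)$ vanishes for at most one $\theta\in\RR/\ZZ$. Since $k$ is continuous on $\RR/\ZZ$, it does not change sign. Now integrate.
\end{proof}

Thus $d(a,-)$ identifies $G(a,b)$ with a closed subset of $[0,d(a,b)]$. A \textbf{gap} of $G(a,b)$ is a pair of consecutive contacts. By Lemma~\ref{lem:contacts}(4), every gap is the chord of a stable object. We call such chords \textbf{stable}.

\section{Flat disks}\label{sec:disks}

\begin{definition}\label{def:disk}
A \textbf{flat disk} is a closed topological disk $\Sigma$, with boundary identified with $\Circ$ and interior $U$, together with a continuous map $F:\Sigma\to\CC$ such that the following hold.
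\begin{enumerate}
\item The map $F|_U$ is an orientation preserving local homeomorphism.
\item The path metric on $U$ pulled back by $F$ extends to a metric $\rho$ on $\Sigma$ that induces the topology of $\Sigma$.
\end{enumerate}
An \textbf{isomorphism} is a homeomorphism that is the identity on $\Circ$ and preserves $F$ up to an additive constant. A \textbf{leaf} is a maximal open straight segment in $U$.
\end{definition}

For example, the closure of a bounded quasidisk is a flat disk, because its path metric is comparable to the Euclidean metric. In this section we construct a flat disk from $\sigma$.

\subsection{Geodesics}
We work in $\prod_{\theta\in\RR/\ZZ}T_\theta$, which contains $\Circ$. For $p,q\in\Circ$ and $s\in[0,1]$, let $[p,q;s]$ be the point whose coordinate in each tree lies at the fraction $s$ of the way from $p$ to $q$. For $\xi\in T_\theta$ we have
\begin{equation}\label{eq:interpolate}
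d_\theta([p,q;s],\xi)=\max\{d_\theta(p,\xi)-s\,d_\theta(p,q),\ d_\theta(q,\xi)-(1-s)\,d_\theta(p,q)\}.
\end{equation}
Applying this twice, $d_\theta([p,q;s],[p',q';s'])$ is continuous in all its variables.

\begin{definition}
Let $\Sigma_\sigma=\Sigma$ consist of $\Circ$ and the points $[p,q;s]$ with $\{p,q\}$ stable. Put $U=\Sigma\setminus\Circ$ and
\[\rho(z,z')=\frac\pi2\int_0^1d_\theta(z_\theta,z'_\theta)\,d\theta,\qquad F([p,q;s])=(1-s)f(p)+sf(q),\qquad F|_\Circ=f.\]
\end{definition}

Then $\rho$ is a metric extending $d$. The \textbf{height} $\eta_\theta f$ descends to a $1$-Lipschitz function on $T_\theta$. By Lemma~\ref{lem:stable}, it is isometric on $[p,q]$ when $\{p,q\}$ is stable. So the height of $z_\theta$ is $\eta_\theta F(z)$. It follows that $F$ is well defined and $1$-Lipschitz.

Let $g_{ab}:[0,d(a,b)]\to\Sigma$ pass through each $p\in G(a,b)$ at time $d(a,p)$, and fill each gap $\{p,q\}$ with the points $[p,q;s]$ at constant speed. In every tree this path runs monotonically along $[a,b]$. So $g_{ab}$ is an isometric embedding, and its image meets $\Circ$ exactly in $G(a,b)$. We also write $g_{ab}$ for the image. Every point of $\Sigma$ lies on some $g_{ab}$.

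\begin{lemma}\label{lem:geodesics}{~}
\begin{enumerate}
\item Suppose $z,z'\in g_{ab}$ and $\rho(z,z')=|F(z)-F(z')|$. Then $g_{ab}$ runs from $z$ to $z'$ at constant speed in every tree. In particular, if $\{p,q\}$ is stable, then $g_{ab}\cap g_{pq}$ is empty or connected.
\item The point $g_{ab}(t)$ is continuous in $(a,b,t)$. In particular, $\Sigma$ is compact.
\item If $\{a,c\}$ crosses $\{b,e\}$, then $g_{ac}$ meets $g_{be}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). The path $F\circ g_{ab}$ is $1$-Lipschitz, so between $z$ and $z'$ it is a straight segment of unit speed. For two points $z_1,z_2$ of this subarc, the inequality $d_\theta(z_1,z_2)\ge|\eta_\theta(F(z_1)-F(z_2))|$ becomes an equality after integration. So it is an equality for every $\theta$.

(2). Let $(a_n,b_n,t_n)\to(a,b,t)$. Write $g_{a_nb_n}(t_n)=[p_n,q_n;s_n]$, where $p_n,q_n$ are contacts that are equal or form a gap. Every subsequence has a further subsequence converging to some $[p,q;s]$ with $p,q\in G(a,b)$ and $d(p,q)=|f(p)-f(q)|$. By (1), this point is $g_{ab}(t)$.

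(3). We may assume $G(a,c)\cap G(b,e)=\emptyset$. The two arcs of $\Circ\setminus\{b,e\}$ divide $G(a,c)$ into two nonempty closed sets. So some gap of $G(a,c)$ crosses $\{b,e\}$. In the same way, some gap of $G(b,e)$ crosses this gap. Thus we may assume that $\{a,c\}$ and $\{b,e\}$ are stable, with phases $\theta_1,\theta_2\in\RR/\ZZ$. By \eqref{eq:quad}, the segments $[a,c]$ and $[b,e]$ meet in every tree.

Suppose $\theta_1=\theta_2$. Then $d_{\theta_1}$ vanishes on $\{a,b,c,e\}$, so $d_\theta=|\sin\pi(\theta-\theta_1)|\,d$ on this set. The subtrees spanned by the four points are rescalings of a single tree. So the two segments meet at fractions that do not depend on $\theta$.

Suppose $\theta_1\ne\theta_2$. In $T_{\theta_1}$ the segment $[a,c]$ is a point of $[b,e]$, and in $T_{\theta_2}$ the segment $[b,e]$ is a point of $[a,c]$. Comparing heights, the segments $F(g_{ac})$ and $F(g_{be})$ meet at a point $\zeta\in\CC$. Moreover, the points $z\in g_{ac}$ and $z'\in g_{be}$ over $\zeta$ agree in $T_{\theta_1}$ and in $T_{\theta_2}$. So, for $x\in\{a,c\}$ and $x'\in\{b,e\}$, the inequality
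\begin{equation}\label{eq:via}
d_\theta(x,x')\le|\eta_\theta(f(x)-\zeta)|+|\eta_\theta(f(x')-\zeta)|=d_\theta(x,z)+d_\theta(z',x')
\end{equation}
holds for $\theta=\theta_1,\theta_2$. Extend both sides homogeneously as functions of the vector $e^{i\pi\theta}$. The left side is a seminorm. The right side is linear on each of the four sectors bounded by the directions $\theta_1$ and $\theta_2$. Hence \eqref{eq:via} holds for all $\theta$.

If $z_\theta\ne z'_\theta$, choose $x$ with $z_\theta\in[x,z'_\theta]$ and $x'$ with $z'_\theta\in[z_\theta,x']$. Since $T_\theta$ is a tree, $d_\theta(x,x')=d_\theta(x,z)+d_\theta(z,z')+d_\theta(z',x')$. This contradicts \eqref{eq:via}. So $z=z'$.
\end{proof}

\subsection{The disk}

\begin{proposition}\label{prop:disk}
The space $\Sigma$ is a closed disk with boundary $\Circ$.
\end{proposition}
\begin{proof}
The region $\Delta=\{(x,t)\mid0\le x\le1,\ 0\le t\le d(0,x)\}$ is a closed disk. Define $\Pi:\Delta\to\Sigma$ by $\Pi(x,t)=g_{0x}(t)$. This map is continuous and $\Pi(\partial\Delta)=\Circ$.

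\textbf{Surjectivity.} Let $z\in g_{pq}$ with $\{p,q\}$ stable. We may assume $0<p<q<1$. For every $x\in[p,q]$, the set $g_{0x}\cap g_{pq}$ is nonempty and connected by Lemma~\ref{lem:geodesics}. Consider the $x$ for which it meets the subarc from $p$ to $z$, and the $x$ for which it meets the subarc from $z$ to $q$. These two sets are closed, nonempty, and cover $[p,q]$. For $x$ in both, $z\in g_{0x}$.

\textbf{Fibers.} We show that every fiber is a point or a horizontal segment. The fiber over $0$ is $[0,1]\times\{0\}$. For $q\in\Circ\setminus\{0\}$, the set $I_q=\{x\mid q\in G(0,x)\}$ is an interval by Lemma~\ref{lem:contacts}(2), and the fiber over $q$ is $I_q\times\{d(0,q)\}$.

Now let $z\in U$ lie in the gap from $p$ to $q$ of $g_{0x}$ and in the gap from $p'$ to $q'$ of $g_{0x'}$. It suffices to show $q=q'$, since the fiber is then $I_q\times\{\rho(0,z)\}$. We have
\[d(0,p)+d(p,q')\le\rho(0,z)+\rho(z,q')=d(0,q').\]
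So $p$ is a contact of $g_{0x'}$ before $z$, and $d(0,p)\le d(0,p')$. By symmetry and Corollary~\ref{cor:chain}, $p=p'$. Both gaps then have the direction $\theta$ of $F(z)-f(p)$. So $d_\theta$ vanishes on $\{p\}\cup G(q,q')$, and $d=d_{\theta+1/2}$ on this set.

In $T_{\theta+1/2}$ write $[p,q]\cap[p,q']=[p,\xi]$. This segment contains the image of $z$, so $\xi\ne p$. If $\xi=q$, then $q\in G(p,q')$ and so $q=q'$. The case $\xi=q'$ is the same. Otherwise the height has a strict extremum at $\xi$ along $[q,q']$. The height is strictly monotone on each gap of $G(q,q')$, so $\xi$ is the image of some $s\in G(q,q')$. But then $s\in G(p,q)\setminus\{p,q\}$, a contradiction.

\textbf{Conclusion.} Place $\Delta$ in the sphere $S^2$. The fibers of $\Pi$ and the points outside $\Delta$ form an upper semicontinuous decomposition of $S^2$ into nonseparating continua. By Moore's theorem \cite{Moo25}, the quotient is a sphere. It contains $\Sigma$ and the Jordan curve $\Circ$. The complement of $\Sigma$ is open and connected, and its boundary lies in $\Circ$. So it is one of the two components of the complement of $\Circ$. The Schoenflies theorem finishes the proof.
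\end{proof}

\begin{lemma}\label{lem:twopoints}
Any two points of $U$ lie on a common $g_{ab}$.
\end{lemma}
\begin{proof}
Let $z\in U$ and $(a,b)\in\Omega$. Close up $g_{ab}$ by the boundary arc from $b$ to $a+1$. If $z\notin g_{ab}$, let $\nu$ be the winding number of this loop around $z$ and put
\[u_z(a,b)=(-1)^\nu\min\{\rho(z,g_{ab}),\ \tfrac12\rho(z,\Circ)\}.\]
If $z\in g_{ab}$, put $u_z(a,b)=0$. This function is continuous, and it is constant near each side of the strip. It changes sign under $(a,b)\mapsto(b,a+1)$, because the two loops add up to $\Circ$.

The coordinates $(a+b)/2\in\RR/\ZZ$ and $b-a\in(0,1)$ identify $\Omega/\ZZ(1,1)$ with a sphere minus its poles. They turn the involution into the antipodal map. So $u_z$ extends to an odd function on the sphere. By the Borsuk--Ulam theorem, $u_z$ and $u_{z'}$ have a common zero.
\end{proof}

\begin{proposition}\label{prop:flat}
The map $F|_U$ is an orientation preserving local isometry. The leaves of $U$ are the interiors of the paths $g_{pq}$ with $\{p,q\}$ stable.
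\end{proposition}
\begin{proof}
Let $z,z'$ lie in the open ball of radius $\frac13\rho(z_0,\Circ)$ around $z_0\in U$. They lie on some $g_{ab}$, and the subarc between them is too short to reach $\Circ$. So they lie in one gap, and $\rho(z,z')=|F(z)-F(z')|$. By Proposition~\ref{prop:disk} and invariance of domain, $F|_U$ is a local isometry. We have also shown that every short segment lies in a gap, which gives the description of the leaves.

Take two distinct leaves through a point. They are transverse, and their closures meet only once by Lemma~\ref{lem:geodesics}(1). So their chords cross, say $a<b<c<e<a+1$. Let $\phi$ and $\phi'$ be the phases of $M(a,c)$ and $M(b,e)$. There are nonzero maps $M(a,c)\to M(b,e)$ and $M(b,e)\to M(a,c)[1]$. By (S3) and transversality, $\phi<\phi'<\phi+1$. Thus $g_{be}$ crosses $g_{ac}$ from right to left both in $\Sigma$ and in $\CC$.
\end{proof}

\subsection{The metric}
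It remains to rule out shortcuts along the boundary. Let $\rho_U$ be the path metric on $U$ pulled back by $F$.

\begin{proposition}\label{prop:metric}
We have $\rho=\rho_U$ on $U$, so $(\Sigma_\sigma,F)$ is a flat disk. The pseudometrics $d_\theta$ depend only on its isomorphism class.
\end{proposition}
\begin{proof}
Proposition~\ref{prop:flat} gives $\rho\le\rho_U$. Fix $z,z'\in U$ and a polygonal path $\beta$ in $U$ between them. Let $N(\theta,s)$ be the number of leaves over the line $\{\eta_\theta=s\}$ that $\beta$ meets an odd number of times.

Fix a direction $\theta$ transverse to the edges of $\beta$. Discard the countably many heights $s$ of vertices of $\beta$ and of exceptional points of $T_\theta$. A leaf over a remaining line maps to a point $\xi\in T_\theta$ whose preimage in $\Circ$ consists of the two ends of the leaf. So different leaves give different points, and $T_\theta\setminus\{\xi\}$ has at most two components. The image of $\beta$ passes through $\xi$ exactly when $\beta$ meets this leaf. It changes component each time, because the height is strictly monotone there. If this happens an odd number of times, then $\xi\in[z_\theta,z'_\theta]$. The height is $1$-Lipschitz on this segment, so
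\begin{equation}\label{eq:count}
\int_\RR N(\theta,s)\,ds\le d_\theta(z,z').
\end{equation}

Now let $P$ run through an increasing sequence of polygons that contain $\beta$ and whose interiors exhaust $U$. Over a generic line, $P$ consists of finitely many segments, each of which cuts $P$ in two. Let $N_P(\theta,s)$ count those that $\beta$ meets an odd number of times. The geodesic of $P$ from $z$ to $z'$ meets each segment at most once. If it does meet it, the segment separates $z$ from $z'$ and is counted. By Crofton's formula,
\[\rho_U(z,z')\le d_P(z,z')\le\frac\pi2\int_0^1\int_\RR N_P(\theta,s)\,ds\,d\theta.\]
For almost every line, $N_P=N$ once $P$ is large. Also, $N_P$ is at most the number of times $F\circ\beta$ meets the line. Dominated convergence and \eqref{eq:count} give $\rho_U(z,z')\le\rho(z,z')$.

It follows that \eqref{eq:count} is an equality for almost every $\theta$. Its left side depends only on the flat disk. By continuity, so does every $d_\theta$.
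\end{proof}

\section{The Correspondence}\label{sec:corr}

\subsection{Limits of the finite case}
Let $X_n\subset\Circ$ be finite sets that become dense, and let $\sigma_n$ be a Bridgeland stability condition on $\cD_{X_n}$. We mark its invariants with $n$. We say that $\sigma_n$ \textbf{converges} to an additive family $(\mu_E)$ if $\mu^n_{M(x_n,y_n)}\to\mu_{M(x,y)}$ weakly whenever $x_n,y_n\in X_n$ and $(x_n,y_n)\to(x,y)$ in $\overline\Omega$.

\begin{proposition}\label{prop:limit}
Suppose the following hold.
\begin{enumerate}
\item[(a)] There are a continuous metric $d'$ on $\Circ$ and a constant $C$ such that $C^{-1}d'-o(1)\le d_n\le Cd'+o(1)$ uniformly on $X_n\times X_n$.
\item[(b)] For every $\eps>0$ there is $K$ such that $\mu^n_{M(x,y)}(\RR\setminus[-K,K])<\eps$ for all large $n$ and all $M(x,y)\in\cD_{X_n}$ with $0\le x\le1$.
\end{enumerate}
Then a subsequence of $\sigma_n$ converges to an element of $\Stab(\cD)$.
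\end{proposition}
\begin{proof}
By (a) and subadditivity, the functions $(\theta,x,y)\mapsto\chi^n_\theta(M(x,y))$ are bounded and equicontinuous up to errors $o(1)$. Pass to a subsequence on which they converge locally uniformly. By (b) and \eqref{eq:ode}, $\sigma_n$ converges to a family $\sigma=(\mu_E)$. Its mass is continuous and (S1) holds. To prove (S2) for a triangle, move its endpoints into $X_n$, preserving their order, and pass to the limit.

\textbf{(S3).} It suffices to treat $E=M(x,y)$ and $E'=M(x',y')$. Suppose $\Hom(E,E')\ne0$ and $\inf\supp\mu_E>\theta>\sup\supp\mu_{E'}$. Move the endpoints into $X_n$ to get a nonzero map $u:E_n\to E'_n$. Let $A\to E_n\to B$ and $A'\to E'_n\to B'$ be the $\sigma_n$-truncations into phases $>\theta$ and $\le\theta$. Then $m_n(B)\to0$ and $m_n(A')\to0$.

The composite $E_n\to B'$ vanishes on $A$, so it factors through $B$. Hence $u$ factors through the fiber $Y$ of the difference map $B\oplus E'_n\to B'$. The octahedral axiom gives a triangle $A'\to Y\to B$, so $m_n(Y)\to0$. Some summand of $Y$ has a nonzero map from $E_n$ and a nonzero map to $E'_n$. By \eqref{eq:hom} it lies in $[x_n,x'_n]\times[y_n,y'_n]$. These boxes converge to a compact subset of $\Omega$, so (a) bounds its mass from below. This is a contradiction.

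\textbf{(S4).} It suffices to treat $E=M(a,b)$. Fix $\theta$ and a small $\eps>0$. Choose $E_n=M(a_n,b_n)$ in $\cD_{X_n}$ with $(a_n,b_n)\to(a,b)$, and let $A_n\to E_n\to B_n$ be its $\sigma_n$-truncation at $\theta$. By Lemma~\ref{lem:contacts}(3), the summands of $A_n\oplus B_n$ form a simple path of length $d_n(a_n,b_n)$. Each summand $N$ of $A_n$ maps nontrivially to $E_n$, since otherwise $N[1]$ would be a summand of $B_n$. So the chord of $N$ crosses $\{a_n,b_n\}$ or shares an endpoint with it.

Write $A_n=A'_n\oplus A''_n$, where $A''_n$ collects the summands contained in the first $\eps$ or the last $\eps$ of the path. All but two summands of $A'_n$ have both endpoints at $d_n$-distance at least $\eps$ from $a_n$ and $b_n$. They cross $\{a_n,b_n\}$, so (a) bounds their masses from below. Thus the number of summands of $A'_n$ is bounded.

The cone $B'_n$ of $A'_n\to E_n$ fits in a triangle $A''_n\to B'_n\to B_n$. So $A'_n\to E_n\to B'_n$ has $\sigma_n$-error at most $2\eps$. After passing to a subsequence, these triangles differ from one another only by moving endpoints, and the endpoints converge. Move them by $o(1)$ more so that $E_n$ becomes $E$. By convergence, the resulting triangle has $\sigma$-error at most $3\eps$ for large $n$.
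\end{proof}

\subsection{From flat disks to stability conditions}
Let $(\Sigma,F)$ be any flat disk. On $U$, the metric $\rho$ is the limit of the metrics $d_P$ of exhausting polygons. So $\Sigma$ is a compact length space satisfying the CAT(0) four point inequality, and hence is CAT(0) \cite[II.1.11]{BH99}. Every leaf is a geodesic joining two points of $\Circ$. By uniqueness of geodesics, $p\ne q$ are the ends of a leaf exactly when no third point of $\Circ$ lies between them in the metric $\rho$, and two distinct leaves through one point have crossing chords. A shortest path from a point of $U$ to $\Circ$ is straight, so the ends of leaves are dense in $\Circ$.

\begin{lemma}\label{lem:boundary}
A flat disk is determined by the restrictions of $\rho$ and $F$ to $\Circ$.
\end{lemma}
\begin{proof}
Suppose $\Sigma$ and $\Sigma'$ have the same restrictions. Then their leaves have the same ends. Send a point $z$ of a leaf to the point over $F(z)$ of the corresponding leaf. Two leaves through $z$ have crossing chords, so the corresponding leaves meet in $\Sigma'$, necessarily over $F(z)$. Thus the map is well defined. By symmetry it is a bijection $U\to U'$. It preserves polygonal paths and their lengths, so it extends to an isometry $\Sigma\to\Sigma'$. This isometry fixes the ends of leaves, hence all of $\Circ$.
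\end{proof}

\begin{proposition}\label{prop:approx}
For every flat disk there is a sequence $\sigma_n$ satisfying \textup{(a)} and \textup{(b)} such that $d_n(x,y)-\rho(x,y)$ and $Z_n(M(x,y))-(F(y)-F(x))$ tend to zero uniformly.
\end{proposition}
\begin{proof}
Since $U$ is connected, we can choose leaves $\ell_1,\ell_2,\dots$ whose ends are dense in $\Circ$ and such that each $\ell_i$, $i>1$, crosses an earlier one. Let $K_{i,n}\subset\ell_i$ be a compact segment that omits length at most $1/n$ at each end. Choose a polygon $P_n\subset U$ with the following properties.
\begin{itemize}
\item Its interior contains $K_{1,n},\dots,K_{n,n}$, and $d_{P_n}\le\rho+1/n$ on the set of their ends.
\item There is an orientation preserving homeomorphism $\Circ\to\partial P_n$ that moves points by at most $1/n$.
\end{itemize}
To find $P_n$, identify $\Sigma$ with a round disk and approximate a large concentric circle by a simple polygonal curve. We use the homeomorphism to identify $\partial P_n$ with $\Circ$.

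Extend each $K_{i,n}$ in both directions until it first meets $\partial P_n$. Call the results \emph{diagonals}, and let $S_n$ be the set of their ends. The sets $S_n$ become dense, and $d_{P_n}-\rho\to0$ uniformly on them. Let $Y_n$ consist of $S_n$ and the vertices of $P_n$. Let $\sigma_n$ be the stability condition on $\cD_{Y_n}$ from Proposition~\ref{prop:polygon}. The diagonals are stable.

\textbf{Condition (a).} Let $X_n$ be the union of the sets $G_n(u,v)\cap[u,v]$, over consecutive points $u<v$ of $S_n$. A point of this set is within $d_n(u,v)=o(1)$ of $u$. So $d_n-\rho\to0$ uniformly on $X_n$.

We claim that $\sigma_n$ restricts to $\cD_{X_n}$. By Lemma~\ref{lem:contacts}(3), it suffices to show that every contact $p$ of two points of $X_n$ lies in $X_n$. Suppose not, and let $u\le u'<p<v'\le v$, where $u',v'$ are consecutive in $X_n$ and $u,v$ are consecutive in $S_n$. Lemma~\ref{lem:contacts}(2) gives $p\in G_n(u',v')$ and $u'\in G_n(u,v')$. Since $v'\in G_n(u,v)$, we get $p\in G_n(u,v)$, a contradiction.

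\textbf{Condition (b).} Call a sequence of chords of $X_n$ \emph{bounded} if the measures $\mu^n$ of their lifts $M(x,y)$ with $0\le x\le1$ are supported in one compact set. After even shifts of the $\sigma_n$, the first diagonal is bounded. By (S3), a diagonal that crosses a bounded diagonal is bounded. By \eqref{eq:box} and subadditivity of $m^\pm_\theta$, so are the four sides of the quadrilateral they span. Likewise, if two sides of a triangle are bounded, so is the third. Hence, for fixed $k$, all chords between ends of the first $k$ diagonals are bounded.

Given $\eps$, take $k$ so that these ends are $\eps$-dense in $(X_n,d_n)$ for all large $n$. Every chord of $X_n$ then differs from a bounded one by two chords of mass at most $\eps$. Subadditivity of $m^\pm_\theta$ gives (b).

The central charges converge because $F$ is $1$-Lipschitz.
\end{proof}

\begin{theorem}\label{thm:main}
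The map $\sigma\mapsto\Sigma_\sigma$ is a bijection from $\Stab(\cD)$ modulo even shifts to isomorphism classes of flat disks. We have $Z(M(x,y))=F(y)-F(x)$ and $m(M(x,y))=\rho(x,y)$, and the stable chords are the pairs of ends of leaves.
\end{theorem}
\begin{proof}
The map and its properties were established in Section~\ref{sec:disks}.

\textbf{Injectivity.} Suppose $\sigma$ and $\sigma'$ have isomorphic disks. Then they have the same central charge and the same stable chords. By Proposition~\ref{prop:metric} they have the same $d_\theta$, and therefore the same $\Lambda_\theta$.

If an indecomposable is semistable for both, its two phases differ by an even integer. By (S3), this integer is the same for any two such objects whose chords cross. Since $U$ is connected, it is the same for all leaves. After an even shift we may assume it is zero on leaves.

Every chord $\{p,q\}$ is crossed by a stable chord. Indeed, choose $\theta$ with $d_\theta(p,q)>0$ and a point in the interior of $[p,q]\subset T_\theta$ that is not exceptional. It has exactly one preimage in each arc of $\Circ\setminus\{p,q\}$. These two points form a stable chord by Lemma~\ref{lem:contacts}(1) and (4).

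So the two phases agree on every indecomposable that is semistable for both. By Proposition~\ref{prop:support}, the set of these objects has full $\Lambda_\theta$-measure in $\Omega$, and both $\lambda_\theta$ and $\lambda'_\theta$ are the restriction of $\Lambda_\theta$ to those of phase $\theta$. By \eqref{eq:rbox}, $r_\theta=r'_\theta$ for all $\theta$. Since $\chi_\theta=\sum_{k\ge0}(-1)^kr_{\theta+k}$, equation \eqref{eq:ode} gives $\sigma=\sigma'$.

\textbf{Surjectivity.} Given a flat disk $\Sigma$, Propositions~\ref{prop:limit} and \ref{prop:approx} produce $\sigma\in\Stab(\cD)$ with $d=\rho|_\Circ$ and $f=F|_\Circ$. By Lemma~\ref{lem:boundary}, $\Sigma_\sigma\cong\Sigma$.
\end{proof}

\begin{corollary}\label{cor:limits}
An additive family $(\mu_E)$ with $\mu_E\ne0$ for all $E\ne0$ lies in $\Stab(\cD)$ if and only if it is the limit of Bridgeland stability conditions on categories $\cD_{X_n}$.
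\end{corollary}
\begin{proof}
The proof of Theorem~\ref{thm:main} exhibits every element of $\Stab(\cD)$ as such a limit. Conversely, convergence along all convergent sequences of endpoints implies that the limit is continuous and that the convergence is uniform on the compact set $\overline\Omega\cap\{0\le x\le1\}$. So (a) and (b) hold, and Proposition~\ref{prop:limit} applies.
\end{proof}

\subsection{King stability conditions}
For the straight quiver, a King stability condition in \cite{IR23} is given by a red function $R\le0$ of bounded variation that vanishes at both ends. Suppose $R$ is continuous on $[0,1]$. Then $M(x,y)$ is King semistable when $R(x)=R(y)\ge R(u)$ for all $u\in[x,y]$. In the associated lamination, the geodesics separating $x$ from the base point have measure $-R(x)$. Part (2) below recovers both statements with $R=-h$.

\begin{theorem}\label{thm:king}{~}
\begin{enumerate}
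\item An element of $\Stab(\cD)$ is determined up to shift by $\Lambda_0$ and $\Lambda_{1/2}$.
\item Let $h(x)=d_0(0,x)$ be the $\Lambda_0$-measure of the chords crossing $\{0,x\}$. For $0\le x<y\le1$,
\[d_0(x,y)=h(x)+h(y)-2\min_{[x,y]}h.\]
In particular, $\mu_{M(x,y)}$ is supported in $\ZZ$ if and only if $h(x)=h(y)=\min_{[x,y]}h$.
\item Every continuous $h:[0,1]\to[0,\infty)$ that vanishes exactly at $0$ and $1$ arises in this way.
\end{enumerate}
\end{theorem}
\begin{proof}
(1). Let $z,z'\in U$. By Lemma~\ref{lem:twopoints}, $d_\theta(z,z')=\int|\sin\pi(\phi-\theta)|\,d\nu(\phi)$ for a positive measure $\nu$ of total mass $\rho(z,z')$. So $\rho\le d_0+d_{1/2}$, and $\Sigma$ embeds in $T_0\times T_{1/2}$.

Consider the pairs in $T_0\times T_{1/2}$ whose preimages in $\Circ$ are two crossing chords. These chords are stable, so such a pair lies in $\Sigma$ by Lemma~\ref{lem:geodesics}(3). Conversely, a point of $U$ is such a pair if neither coordinate is exceptional, and these points are dense. So the image of $\Sigma$ depends only on $d_0$ and $d_{1/2}$.

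Thus two stability conditions with the same $\Lambda_0$ and $\Lambda_{1/2}$ have disks related by a homeomorphism that fixes $\Circ$ and preserves $d_0$ and $d_{1/2}$. In the charts given by $F$, it has the form $(s,t)\mapsto(\pm s,\pm t)+\text{constant}$. It preserves orientation, so the signs agree. An odd shift changes the sign of $F$, so the claim follows from Theorem~\ref{thm:main}.

(2). For $u\in[x,y]$, inequality \eqref{eq:quad} gives
\[h(u)+d_0(x,y)\ge h(x)+d_0(u,y)\ge h(x)+h(y)-h(u).\]
The outer terms are equal when $u$ maps to the median of $0,x,y$ in $T_0$. Some $u\in[x,y]$ does, because the image of $[x,y]$ is connected.

(3). The region $\{t(i-x)\mid0\le x\le1,\ 0\le t\le h(x)\}$ is a closed disk with positively oriented boundary $f(x)=h(x)(i-x)$. Two nearby interior points are joined by a short interior path that goes down one ray, across, and up another ray. So the region is a flat disk. It is star-shaped, so $d(0,x)=|f(x)|$. By \eqref{eq:average}, $d_0(0,x)=\Imm f(x)=h(x)$.
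\end{proof}

\section{Deformations}\label{sec:deform}

\begin{definition}
For measured stability conditions $\sigma$ and $\tau$, let $\dist(\sigma,\tau)\in[0,\infty]$ be the infimum of all $\eps$ such that
\[m^{+,\tau}_{\theta+\eps}(E)\le e^\eps m^{+,\sigma}_\theta(E),\qquad m^{-,\tau}_{\theta-\eps}(E)\le e^\eps m^{-,\sigma}_\theta(E)\]
for all $E$ and $\theta$, and such that the same holds with $\sigma$ and $\tau$ exchanged.
\end{definition}

These inequalities imply that masses change by a factor of at most $e^\eps$ and that the extreme points of $\supp\mu_E$ move by at most $\eps$. For Bridgeland stability conditions the converse follows by applying subadditivity to a Harder--Narasimhan filtration. So $\dist$ extends the metric of \cite[Section~8]{Bri07}.

For $\sigma\in\Stab(\cD)$, let $V_\sigma$ be the space of homomorphisms $W:K_0(\cD)\to\CC$ for which $\|W\|_\sigma=\sup_{E\ne0}|W(E)|/m_\sigma(E)$ is finite. This is the Banach space of Lipschitz maps $(\Circ,d)\to\CC$ modulo constants.

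\begin{theorem}\label{thm:manifold}
The map $\tau\mapsto Z_\tau$ sends a neighborhood of $\sigma$ in $\Stab(\cD)$ homeomorphically onto an open subset of $V_\sigma$. Thus $\Stab(\cD)$ is a complex Banach manifold.
\end{theorem}
\begin{proof}
Stability conditions at finite distance define equivalent norms. We show that the map is injective on balls of radius $1/2$, continuous, and open. The letter $C$ denotes absolute constants.

\textbf{Local injectivity.} Suppose $Z_\sigma=Z_\tau=Z$ and $\dist(\sigma,\tau)<1$. Take triangles $A_j\to E\to B_j$ whose $\tau$-errors at $\theta$ tend to zero. Lemma~\ref{lem:trunc} gives $\eta_\theta Z(A_j)\to\chi^\tau_\theta(E)$. The $\sigma$-masses of $A_j$ and $B_j$ are bounded, and $m^{-,\sigma}_{\theta-1}(A_j)$ and $m^{+,\sigma}_{\theta+1}(B_j)$ tend to zero. Since $\sin\pi(\phi-\theta)\le0$ on $[\theta-1,\theta]$, we get
\[\eta_\theta Z(A_j)\le\chi^\sigma_\theta(A_j)+o(1)\le\chi^\sigma_\theta(E)+\chi^\sigma_{\theta+1}(B_j)+o(1)=\chi^\sigma_\theta(E)+o(1).\]
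So $\chi^\tau_\theta\le\chi^\sigma_\theta$. By symmetry, $\sigma=\tau$.

\textbf{Continuity.} Suppose $\dist(\sigma,\tau)<\eps\le1$ and let $E\ne0$. Cut $\RR$ at finitely many points that are not atoms of $\mu_E^\sigma$. Do this so that the bounded pieces have length at most $\eps$ and the two unbounded pieces have measure at most $\eps\,m_\sigma(E)$. By (S4) and repeated use of Lemma~\ref{lem:trunc}, $E$ has a sequence of filtrations for which the $\sigma$-measures of the factors converge to the restrictions of $\mu^\sigma_E$ to the pieces.

Let $E'$ be the factor belonging to a bounded piece. Both of its measures concentrate in one interval of length at most $3\eps$, and its two masses differ by a factor of at most $e^\eps$. So $|Z_\tau(E')-Z_\sigma(E')|\le C\eps\,m_\sigma(E')+o(1)$. The other two factors contribute at most $C\eps\,m_\sigma(E)+o(1)$. Summing gives $\|Z_\tau-Z_\sigma\|_\sigma\le C\eps$.

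\textbf{Openness.} Let $\|W-Z_\sigma\|_\sigma\le\eps$ with $0<\eps<1/10$. Represent $W-Z_\sigma$ by an $\eps$-Lipschitz map $k:\Circ\to\CC$. By Corollary~\ref{cor:limits}, $\sigma$ is the limit of a sequence $\sigma_n$ satisfying (a) and (b). On $X_n$ define
\[k_n(x)=\min_{y\in X_n}\bigl(\Ree k(y)+\eps d_n(x,y)\bigr)+i\min_{y\in X_n}\bigl(\Imm k(y)+\eps d_n(x,y)\bigr).\]
Then $k_n-k\to0$ uniformly, and $k_n$ is $\sqrt2\eps$-Lipschitz for $d_n$. So $W_n=Z_n+k_n$ satisfies $|W_n(E)-Z_n(E)|<\sin(\pi\eps)|Z_n(E)|$ for all $\sigma_n$-semistable $E$.

Masses of nonzero objects of $\cD_{X_n}$ are bounded below. So $\cP_n(I)$ has finite length for every interval $I$ of length less than $1$. Bridgeland's deformation theorem \cite[Theorem~7.1]{Bri07} therefore gives a stability condition $\tau_n$ with central charge $W_n$ whose slicing is within $\eps$ of that of $\sigma_n$. Comparing masses on semistable objects and using subadditivity,
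\[(\cos\pi\eps-\sin\pi\eps)\,m_{\sigma_n}\le m_{\tau_n}\le\frac{1+\sin\pi\eps}{\cos\pi\eps}\,m_{\sigma_n}.\]
Thus $\dist(\sigma_n,\tau_n)\le C\eps$, and $\tau_n$ also satisfies (a) and (b). By Proposition~\ref{prop:limit}, a subsequence converges to some $\tau\in\Stab(\cD)$. We have $Z_\tau=W$. The inequalities defining $\dist$ pass to the limit, so $\dist(\sigma,\tau)\le C\eps$.
\end{proof}

\begin{remark}\label{rmk:round}
Theorem~\ref{thm:manifold} fails if Harder--Narasimhan filtrations are required to be finite. Let $f(x)=e^{2\pi ix}$ and declare every $M(x,y)$ stable of phase $x+y+\frac12$. By \eqref{eq:hom}, this is a Bridgeland stability condition, and its flat disk is the round disk. It is not locally finite, since a short chord can be subdivided indefinitely within a short interval of phases.

Now perturb $f$ slightly in the $C^1$ norm to a smooth Jordan curve with a strictly concave arc. By a degree argument, the only flat disk with this boundary map is the Jordan domain. The geodesic between two nearby points of the concave arc is the arc itself. But a finite Harder--Narasimhan filtration would make this geodesic polygonal, by Lemma~\ref{lem:contacts}(3). So no Bridgeland stability condition with continuous mass has this central charge.
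\end{remark}

\section*{Future Work}
We assumed throughout that the mass is continuous. The King stability conditions of \cite{IR23} may have jumps, and it would be interesting to know which degenerate disks correspond to them.

Definition~\ref{def:measured} makes sense in any triangulated category, but our proof of Theorem~\ref{thm:manifold} uses approximation by type $\mathbb A_n$. Does the deformation theorem hold in general? Is there a version of Theorem~\ref{thm:main} for a surface on which every boundary point is marked, or for continuous type $\mathbb D$? Finally, does the mass alone determine a flat disk up to rotation?

\end{document}
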